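\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uh}{\upharpoonright}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\lexeq}{\leq_{\mathrm{lex}}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\COH}{\mathrm{COH}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\RRT}{\mathrm{RRT}}
\newcommand{\PiG}{\Pi^0_1\mathrm{G}}
\newcommand{\SADS}{\mathrm{SADS}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title{A Short Proof of Wang's Separation Theorem}
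\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that $\COH$, $\WKL$, $\RRT^2_2$, $\PiG$ and $\EM$ together imply none of $\SADS$, $\STS^2$, $\TS^2$ and $\FS^2$, because the former principles preserve $\Delta^0_2$-definitions and the latter do not. We give a short self-contained proof of these results. After a basis lemma for $\WKL$, one forcing construction solves the other four principles. One coloring, defined by an explicit recursion, supplies all the counterexamples. The proof uses no measure theory and no priority construction.
\end{abstract}

\maketitle

\section{Introduction}

Many consequences of Ramsey's Theorem for pairs lie outside the five main systems of reverse mathematics, and much work has gone into comparing them with one another. The usual way to separate two of them is to find a weakness of oracles which survives solving the first problem but not the second. Lerman, Solomon and Towsner \cite{LST} showed by iterated forcing that the Erd\H{o}s-Moser principle ($\EM$) does not imply the Stable Ascending or Descending Sequence principle ($\SADS$). Wang \cite{Wang} then found a weakness which explains this and several other separations, namely the inability to enumerate any set in a given countable list. His main theorem \cite[Theorem 5.1]{Wang} says that
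\[
    \RCA + \COH + \WKL + \RRT^2_2 + \PiG + \EM
\]
proves none of $\SADS$, $\STS^2$, $\TS^2$ and $\FS^2$.

The simplest earlier proof known to us is due to Patey \cite{Patey:iterative}, who works with hyperimmunity. Like Wang's proof, it has five preservation arguments: for trees, for Cohen generics, for random reals, for cohesive sets and for tournaments. It reaches $\RRT^2_2$ through the theorem of Csima and Mileti \cite{CM} on rainbows and randomness. It also imports two separately constructed counterexamples, a linear order from Hirschfeldt, Shore and Slaman \cite[Theorem 4.1]{HSS} and a coloring from \cite{Patey:rainbow}. At this last point Wang uses a theorem of Harizanov \cite{Harizanov} and a finite injury construction.

We keep Wang's weakness and simplify both halves of the proof. On the positive side, we build an \emph{enumeration} of a transitive set, in which the symbols $0$ and $1$ may be inserted freely. The range of this sequence solves $\EM$ and $\COH$, and its parity solves $\PiG$. As $\RRT^2_2$ reduces to $\EM$, only two preservation arguments remain. On the negative side, we diagonalize against all computably enumerable (c.e.) sets by a one-line recursion, and color a pair of stages according to the first place where their approximations differ. The same coloring defines the linear order, and monotone sequences in that order are thin for the coloring. So one verification covers every counterexample.

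Several ingredients are borrowed. The basis lemma for $\WKL$, and its application to a class of $2$-colorings in the forcing for $\EM$, come from Wang \cite[\S 3.2 and \S 3.4]{Wang}. Extending by monochromatic transitive sets, with no stability assumption, is Patey's idea \cite{Patey:iterative}; he also noticed that generics for such a forcing solve the Atomic Model Theorem \cite{Patey:thesis}. That Mathias generics are cohesive is standard \cite{CJS}. Kang \cite{Kang} proved that $\EM$ implies $\RRT^2_2$, and the thinning in that reduction is from \cite{CM}. Jockusch observed that a monotone sequence enumerates a part of a stable order (see \cite[Corollary 2.14]{HS}), and ordering stages by their approximations is in the spirit of his work on semirecursive sets \cite{Jockusch}. What we add is the common forcing of \S 3.2 and the common counterexample of \S 4. Everything needed beyond textbook facts is proved below.

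The paper is arranged as follows.
\begin{itemize}
  \item \S 2 defines the weakness and records two routine facts.
  \item \S 3 shows that the five principles preserve it.
  \item \S 4 gives the counterexample.
  \item \S 5 deduces the theorem and compares the proofs.
\end{itemize}

Our notation is mostly standard. We write $\sigma\tau$ for concatenation and $\preceq$ for the initial segment relation, and we identify binary strings with numbers by a computable bijection. $W_e$ is the $e$-th c.e.\ set and $W_{e,s}$ is its finite part enumerated by stage $s$. For a finite sequence $\rho$, the set $W_e^{Z \oplus \rho}$ consists of the numbers enumerated with oracles $Z$ and $\rho$, with no query to $\rho$ beyond its length. The pairing function $\la e,i \ra$ is a computable bijection. For $\RCA$ and its $\omega$-models, see Simpson \cite{Simpson}.

\section{Preparations}

We regard a $\Pi^1_2$ principle as a problem with instances and solutions.

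\begin{definition}
Given a sequence of sets $\vec{A} = (A_i : i < \omega)$, an oracle $Z$ is \emph{good} if no $A_i$ is c.e.\ in $Z$. A principle \emph{preserves goodness} if, for every $\vec{A}$ and every good $Z$, each $Z$-computable instance has a solution $Y$ with $Z \oplus Y$ good.
\end{definition}

Anything computable in a good oracle is good. Following Wang, a principle \emph{admits preservation of $\Delta^0_2$-definitions} if each $Z$-computable instance has a solution $Y$ such that every set which is properly $\Delta^0_2$ in $Z$ remains so in $Z \oplus Y$. Here \emph{properly} means neither c.e.\ nor co-c.e. Preservation of goodness implies this property: let $\vec{A}$ list all sets which are $\Delta^0_2$ but not c.e.\ in $Z$.

\begin{proposition}\label{pro:compact}
Let $\mathcal{C} \subseteq 2^\omega$ be a $\Pi^0_1$ class relative to $Z$, and let $U(c)$ be c.e.\ in $Z \oplus c$ uniformly in $c \in 2^\omega$. Then each class $\{c \in \mathcal{C} : n \notin U(c)\}$ is $\Pi^0_1$ relative to $Z$, and $\bigcap_{c \in \mathcal{C}} U(c)$ is c.e.\ in $Z$.
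\end{proposition}

\begin{proof}
The $n$-th class is the set of paths of a binary tree computable in $Z$ uniformly in $n$. By K\"onig's Lemma, $n$ lies in the intersection if and only if this tree is finite.
\end{proof}

\begin{proposition}\label{pro:model}
If finitely many principles preserve goodness and $Z$ is good, then $\RCA$ and these principles have a common $\omega$-model which contains $Z$ and consists of good sets.
\end{proposition}

\begin{proof}
Starting from $Z_0 = Z$, choose good sets $Z_0 \leq_T Z_1 \leq_T \cdots$ by adjoining a solution to one instance at each step. There are countably many instances computable in each $Z_k$, so we can arrange that all of them are eventually treated. The Turing ideal $\{Y : (\exists k)(Y \leq_T Z_k)\}$ is the required model.
\end{proof}

\section{Preservations}

\begin{theorem}\label{thm:presv}
$\WKL$, $\EM$, $\COH$, $\PiG$ and $\RRT^2_2$ preserve goodness. Hence they admit preservation of $\Delta^0_2$-definitions.
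\end{theorem}

The three subsections below prove this theorem. The sequence $\vec{A}$ is fixed throughout.

\subsection{Weak K\"onig's Lemma}

$\WKL$ asks for a path through an infinite binary tree, so it is covered by the following lemma.

\begin{lemma}\label{lem:WKL}
If $Z$ is good and $\mathcal{C} \subseteq 2^\omega$ is a nonempty $\Pi^0_1$ class relative to $Z$, then $Z \oplus c$ is good for some $c \in \mathcal{C}$.
\end{lemma}

\begin{proof}
We define nonempty classes $\mathcal{C} = \mathcal{C}_0 \supseteq \mathcal{C}_1 \supseteq \cdots$, each $\Pi^0_1$ relative to $Z$. At step $k = \la e,i \ra$, the set $U = \bigcap_{c \in \mathcal{C}_k} W_e^{Z \oplus c}$ is c.e.\ in $Z$, so it differs from $A_i$ at some $n$. If $n \in U$, let $\mathcal{C}_{k+1} = \mathcal{C}_k$. Otherwise let $\mathcal{C}_{k+1} = \{c \in \mathcal{C}_k : n \notin W_e^{Z \oplus c}\}$. In both cases $W_e^{Z \oplus c} \neq A_i$ for all $c \in \mathcal{C}_{k+1}$. By compactness we may take $c \in \bigcap_k \mathcal{C}_k$.
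\end{proof}

\subsection{The Erd\H{o}s-Moser principle, $\COH$ and $\PiG$}

A \emph{tournament} orients each pair of distinct numbers as $x \to y$ or as $y \to x$. A set is \emph{transitive} if it contains no cycle $x \to y \to z \to x$. The three principles ask for the following objects.
\begin{itemize}
  \item $\EM$: an infinite transitive set for a given tournament.
  \item $\COH$: an infinite set which, for each $R$ in a given sequence of sets, is almost contained in $R$ or in $\omega - R$.
  \item $\PiG$: a real with an initial segment in each member of a given uniformly $\Pi^0_1$ sequence of dense subsets of $2^{<\omega}$.
\end{itemize}
For a finite or infinite sequence $\tau$ of numbers, let $V(\tau)$ be its range with $0$ and $1$ removed, and let $\tau \bmod 2$ be the sequence of parities of its entries.

\begin{lemma}\label{lem:main}
Let $Z$ be good and let $\to$ be a $Z$-computable tournament. Then there is $g \in \omega^\omega$ such that
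\begin{enumerate}
  \item $V(g)$ is infinite and transitive;
  \item $V(g)$ is almost contained in $R$ or in $\omega - R$, for every $R \leq_T Z$;
  \item $g \bmod 2$ has an initial segment in every dense $D \subseteq 2^{<\omega}$ arithmetic in $Z$;
  \item $Z \oplus g$ is good.
\end{enumerate}
\end{lemma}

Being infinite and c.e.\ in $g$, the set $V(g)$ has an infinite $g$-computable subset, and this subset inherits (1) and (2). So the lemma shows that $\EM$, $\COH$ and $\PiG$ preserve goodness. For the last two, any computable tournament will do.

\begin{proof}
A \emph{condition} is a pair $(\sigma, X)$ such that $\sigma \in \omega^{<\omega}$, $X$ is infinite, $Z \oplus X$ is good, and
\begin{equation}\label{eq:cond}
    V(\sigma) \cup E \text{ is transitive for every finite transitive } E \subseteq X.
\end{equation}
A condition $(\sigma\tau, Y)$ \emph{extends} $(\sigma, X)$ if $V(\tau) \cup Y \subseteq X$. We build a sequence of successive extensions $(\sigma_k, X_k)$, starting from $(\emptyset, \omega)$, and put $g = \bigcup_k \sigma_k$. Taking $E = \emptyset$ in \eqref{eq:cond} shows that $V(g)$ is transitive.

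Fix a condition $(\sigma, X)$. For $c \in 2^\omega$, call a finite sequence $\tau$ \emph{$c$-admissible} if $V(\tau)$ is a transitive subset of $X$ on which $c$ is constant.

\begin{claim}\label{clm:extend}
There is $c^* \in 2^\omega$ such that, for every $c^*$-admissible $\tau$, the condition $(\sigma, X)$ has an extension of the form $(\sigma\tau, Y)$.
\end{claim}

\begin{proof}
Take a nonprincipal ultrafilter $\mathcal{U}$ containing $X$, and let $c^*(x) = 1$ if and only if $\{y : x \to y\} \in \mathcal{U}$. If $\tau$ is $c^*$-admissible, then one of the sets
\[
    \{y \in X : (\forall x \in V(\tau))(x \to y)\}, \qquad \{y \in X : (\forall x \in V(\tau))(y \to x)\}
\]
belongs to $\mathcal{U}$. Call it $Y$; it is infinite and computable in $Z \oplus X$. Let $E \subseteq Y$ be finite and transitive. All edges between $V(\tau)$ and $E$ point the same way, so $V(\tau) \cup E$ is a transitive subset of $X$. By \eqref{eq:cond}, $V(\sigma\tau) \cup E$ is transitive.
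\end{proof}

Clauses (1)--(4) amount to countably many requirements. It suffices to show that each can be secured by an extension of $(\sigma, X)$.

For (1), apply the claim to the one-term sequence consisting of a large $x \in X$. For (2), replace $X$ by an infinite one of $X \cap R$ and $X - R$. For (3), choose $\tau \in 2^{<\omega}$ with $(\sigma \bmod 2)\tau \in D$; the claim applies because $V(\tau) = \emptyset$.

For (4), fix $e$ and $i$, and put
\[
    U(c) = \bigcup \{ W_e^{Z \oplus \sigma\tau} : \tau \text{ is $c$-admissible} \}, \qquad U = \bigcap_{c \in 2^\omega} U(c).
\]
By Proposition \ref{pro:compact}, $U$ is c.e.\ in the good set $Z \oplus X$. So it differs from $A_i$ at some $n$.

\emph{Case 1.} $n \in U - A_i$. As $n \in U(c^*)$, the claim gives an extension $(\sigma\tau, Y)$ with $n \in W_e^{Z \oplus \sigma\tau}$. This ensures $n \in W_e^{Z \oplus g} - A_i$.

\emph{Case 2.} $n \in A_i - U$. The class $\{c : n \notin U(c)\}$ is nonempty and $\Pi^0_1$ relative to $Z \oplus X$. By Lemma \ref{lem:WKL} it has a member $c$ with $Z \oplus X \oplus c$ good. Choose $j < 2$ such that $Y = X \cap c^{-1}(j)$ is infinite, and extend to $(\sigma, Y)$. However the construction continues, every $\tau$ with $\sigma\tau \prec g$ is $c$-admissible, since $V(\tau)$ is a transitive subset of $Y$. Hence $W_e^{Z \oplus g} \subseteq U(c)$, and $n \in A_i - W_e^{Z \oplus g}$.
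\end{proof}

\subsection{The Rainbow Ramsey Theorem}

A coloring $f : [\omega]^2 \to \omega$ is \emph{$2$-bounded} if it uses each color at most twice. Given such an $f$, $\RRT^2_2$ asks for an infinite \emph{rainbow}, that is, an infinite $H$ with $f$ injective on $[H]^2$. The next lemma reduces this problem to $\EM$ and so completes the proof of Theorem \ref{thm:presv}.

\begin{lemma}\label{lem:RRT}
Every $2$-bounded $f$ computes a tournament such that $f \oplus G$ computes an infinite rainbow whenever $G$ is infinite and transitive.
\end{lemma}

\begin{proof}
Compute $h_0 < h_1 < \cdots$ from $f$ so that no $f(h_a, h_k)$ with $a < k$ is a color already used on $[\{h_0, \ldots, h_{k-1}\}]^2$. This is possible because only finitely many pairs carry those colors.

By recursion on $k$, orient the edges between $k$ and the smaller numbers. If $a, b < k$, $a \to b$ and $f(h_a, h_k) = f(h_b, h_k)$, put $b \to k \to a$. These pairs $\{a,b\}$ are disjoint by $2$-boundedness, so there is no conflict. Put $a \to k$ for the remaining $a < k$.

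Two distinct pairs of $h_k$'s with the same color share their larger element, so their three indices form a cycle. Thus $\{h_k : k \in G\}$ is a rainbow for every transitive $G$.
\end{proof}

\section{Non-preservations}

A coloring $f : [\omega]^2 \to \omega$ is \emph{stable} if $\lim_s f(n,s)$ exists for every $n$. A set $H$ \emph{omits} the color $i$ if $i \notin f([H]^2)$, and is \emph{thin} if it omits some color. $\TS^2$ asks for an infinite thin set, and $\STS^2$ is its restriction to stable colorings. $\FS^2$ asks for an infinite \emph{free} set, that is, an infinite $H$ with $f(p) \notin H - p$ for all $p \in [H]^2$. A linear order is \emph{stable} if each element has finitely many predecessors or finitely many successors. $\SADS$ asks for an infinite ascending or descending sequence in an infinite stable order.

\begin{theorem}\label{thm:npresv}
There are $\Delta^0_2$ sets $(A_i : i < \omega)$, a computable stable coloring $f$ and a computable stable linear order $<_L$ on $\omega$ such that
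\begin{enumerate}
  \item no $A_i$ is c.e.;
  \item if an infinite set $H$ omits the color $i$, then $A_i$ is c.e.\ in $H$;
  \item every infinite $<_L$-monotone sequence computes an infinite $f$-thin set.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The construction.} Define $\alpha \in 2^\omega$ by the recursion
\[
    \alpha(m) = 1 \iff \alpha \uh m \in W_e, \qquad \text{where } m = \la e,i \ra.
\]
Let $\alpha_s$ be the string of length $s$ given by the same recursion with $W_{e,s}$ in place of $W_e$. For $n < s$, let $d(n,s)$ be the length of the longest common initial segment of $\alpha_n$ and $\alpha_s$. Put
\[
    f(n,s) = i, \qquad \text{where } d(n,s) = \la e,i \ra,
\]
and let $n <_L s$ if $f(n,s) = 0$, and $s <_L n$ otherwise.

Order binary strings lexicographically, with each string preceding its proper extensions. Let $A_i$ consist of the strings $\sigma$ whose length $m$ has the form $\la e,i \ra$ and which satisfy
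\[
    \sigma \lex \alpha \uh m \quad \text{or} \quad \sigma 0 \prec \alpha.
\]

\medskip
\noindent\emph{The verification.} By induction on $m$, we have $\alpha_s \uh m = \alpha \uh m$ for all large $s$. So $\alpha$ and the $A_i$ are $\Delta^0_2$. For the same reason $d(n,s)$ is eventually constant in $s$, and $f$ is stable. The sets $W_{e,s}$ grow with $s$, so at a first disagreement between $\alpha_n$ and a later $\alpha_s$, or $\alpha$, it is $\alpha_n$ which has the $0$. Hence
\begin{equation}\label{eq:mono}
    \alpha_0 \lex \alpha_1 \lex \cdots \qquad \text{and} \qquad \alpha_n \lexeq \alpha \uh n.
\end{equation}

(1) Let $\sigma = \alpha \uh \la e,i \ra$. Then $\sigma \in A_i$ if and only if $\sigma 0 \prec \alpha$, which holds if and only if $\sigma \notin W_e$. So $A_i \neq W_e$.

(2) It suffices to show that a string $\sigma$ of length $m = \la e,i \ra$ lies in $A_i$ if and only if
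\begin{equation}\label{eq:enum}
    \sigma \lex \alpha_n \uh m \ \text{ or } \ \sigma 0 \preceq \alpha_n, \qquad \text{for some } n \in H \text{ with } n > m.
\end{equation}
If $\sigma \in A_i$, then every large $n \in H$ is a witness. Conversely, suppose that $n$ is a witness but $\sigma \notin A_i$. By \eqref{eq:mono} and \eqref{eq:enum}, $\sigma \lexeq \alpha_n \uh m \lexeq \alpha \uh m$. Since $\sigma \notin A_i$, these three strings are equal and $\sigma 1 \prec \alpha$. Then \eqref{eq:enum} gives $\sigma 0 \preceq \alpha_n$. So $d(n,s) = m$ and $f(n,s) = i$ for all large $s \in H$, although $H$ omits $i$.

(3) The extensions of any string form a lexicographic interval. So for $a < b < c$, \eqref{eq:mono} gives $d(a,c) = \min\{d(a,b), d(b,c)\}$, and therefore
\[
    f(a,c) \in \{f(a,b), f(b,c)\}.
\]
This excludes both cycles on $\{a,b,c\}$, so $<_L$ is a linear order. It is stable because $f$ is. By passing to a subsequence, an infinite monotone sequence computes an infinite set on which $<_L$ agrees with $<$ or with $>$. Such a set omits the color $1$ or the color $0$, respectively.
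\end{proof}

\begin{corollary}\label{cor:npresv}
Each of $\SADS$, $\STS^2$, $\TS^2$ and $\FS^2$ has a computable instance with no solution which is good for the sequence $\vec{A}$ of Theorem \ref{thm:npresv}. None of these principles admits preservation of $\Delta^0_2$-definitions.
\end{corollary}

\begin{proof}
Use $<_L$ for $\SADS$ and $f$ for the others. If $H$ is free and $x \in H$, then $H - \{x\}$ omits the color $x$, as noted in \cite{CGHJ}. So in all four cases a solution computes an infinite thin set, and hence enumerates some $A_i$. It then also enumerates $A_i \oplus \emptyset'$, which is properly $\Delta^0_2$.
\end{proof}

\section{Conclusion}

We can now prove the separation.

\begin{theorem}[Wang]\label{thm:sep}
There is an $\omega$-model of $\RCA + \COH + \WKL + \RRT^2_2 + \PiG + \EM$ in which $\SADS$, $\STS^2$, $\TS^2$ and $\FS^2$ all fail.
\end{theorem}

\begin{proof}
The empty set is good for the sequence $\vec{A}$ of Theorem \ref{thm:npresv}. By Theorem \ref{thm:presv} and Proposition \ref{pro:model}, the five principles have an $\omega$-model consisting of good sets. This model contains the computable instances of Corollary \ref{cor:npresv} and no solution to any of them.
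\end{proof}

Table \ref{table} shows what replaces each part of the earlier proofs.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
\hline
 & Wang \cite{Wang} & Patey \cite{Patey:iterative} & Here \\
\hline
$\WKL$ & tree forcing & tree forcing & Lemma \ref{lem:WKL} \\
\hline
$\EM$ & $\COH$ and stable $\EM$ forcing & $\EM$ forcing & \\
$\COH$ & Mathias forcing & Mathias forcing & Lemma \ref{lem:main} \\
$\PiG$ & Cohen forcing & Cohen forcing & \\
\hline
$\RRT^2_2$ & measure and \cite{CM} & measure and \cite{CM} & Lemma \ref{lem:RRT} \\
\hline
$\SADS$ & order from \cite{Harizanov} & order from \cite{HSS} & Theorem \ref{thm:npresv} \\
$\STS^2$ & finite injury & coloring from \cite{Patey:rainbow} & \\
\hline
\end{tabular}
\medskip
\caption{The ingredients of the three proofs}\label{table}
\end{table}

Besides the separation, Theorem \ref{thm:presv} and Corollary \ref{cor:npresv} recover Wang's classification of these nine principles by preservation of $\Delta^0_2$-definitions. His paper also treats higher levels of the arithmetic hierarchy and colorings of longer tuples. Theorem \ref{thm:sep} does not depend on those results, and we have not reproved them.

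\end{document}
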